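\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item\textbf{#1}\ }
{\hfill$\Box$\end{trivlist}}
\newcommand{\smallheading}[1]{\subsubsection*{#1}}
\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tor}{\mathrm{Tor}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The symmetry group of the generic tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bijections of the set of binary trees that can be defined by pattern
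matching form a group.  We show that it is the automorphism group of the
generic solution of $X \cong 1 + X^2$, with `generic' understood in the sense
of homotopy theory.  We deduce that it has the homology of the infinite loop
space obtained by adjoining a root of $x^2 - x + 1$ to the sphere spectrum.
The same holds for all irreducible nonlinear recursive data types.  For a
single monic equation, the homology detects the primes dividing the
discriminant.
\end{abstract}

\section{Introduction}

This paper is about the symmetries of a recursive data type.  The simplest
example is the type $X$ of binary trees.  A tree is either the leaf $\circ$
or a pair $(a,b)$ of trees, so $X \cong 1 + X^2$.  Some bijections of $X$ can
be written as finite lists of cases, for instance
\[
\circ \mapsto \circ, \qquad
(\circ, c) \mapsto (c, \circ), \qquad
((a,b),c) \mapsto (a,(b,c)).
\]
Following Blass~\cite{Bl}, we call them very explicit.  We characterize the
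group that they form by a universal property, and use the characterization to
compute its homology.

Two theorems of Fiore and Leinster lie behind this.  One identifies
Thompson's group $F$ with the automorphism group of the generic solution of
$X \otimes X \cong X$ in a monoidal category~\cite{FL}.  The other says that,
given both sums and products, a solution of a polynomial equation behaves up
to isomorphism like a complex root~\cite{FLC}.  Thus binary trees behave like
a primitive sixth root of unity, and indeed $X^7 \cong X$.  The first theorem
concerns automorphisms but allows only one operation.  The second allows both
operations but concerns only isomorphism classes.  We show that the analogy
with numbers persists in every degree of homology, provided that the root is
adjoined to the sphere spectrum instead of to the integers.

Informally, suppose that objects can be added and multiplied, the usual laws
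holding up to coherent homotopy, and that all we know about $X$ is an
equivalence $1 + X^2 \simeq X$.  The space of self-equivalences of $X$ might
then have had higher homotopy groups.  It has none: it is the discrete group
of very explicit bijections.  Now allow subtraction too.  The space of
self-equivalences changes completely, but the homology of its classifying
space stays the same.

The theorem applies to systems of equations $X_s \cong p_s(X)$, that is, to
mutually recursive types.  A single equation is admissible when
$p(0) \neq 0$ and $\deg p \geq 2$; the general definition is
in~\S\ref{sec:term}.

\begin{thm} \label{thm:main}
Let $p$ be an admissible system.  Let $\A$ be the $E_\infty$-rig, and $R$ the
$E_\infty$-ring spectrum, freely generated by a solution of $X \simeq p(X)$.
\begin{enumerate}
\item
$\A$ is equivalent to the groupoid $\E$ of polynomials and very explicit
bijections.
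\item
For every non-constant polynomial $Q$, the canonical map
$B\Aut_\E(Q) \to \Omega^\infty_0 R$ is an isomorphism on integral homology.
\end{enumerate}
\end{thm}

The homology of these groups is therefore governed by commutative algebra.
Write $\Sigma_\infty$ for the group of finitary permutations of $\N$.

\begin{thm} \label{thm:calc}
Let $p \in \N[x]$ have degree $d \geq 2$, with $p(0) \neq 0$.  Put
$f = p - x$, and let $G$ be the group of very explicit bijections of the set
of $p$-trees.
\begin{enumerate}
\item
$G$ is rationally acyclic.
\item
With $A = \F_2[x]/(f)$, the abelianization of $G$ is the quotient of
$A \oplus A$ by the submodule generated by
\[
\Bigl( f'(x)^2,\ \tfrac12\bigl(f(x)^2 - f(x^2)\bigr) \Bigr).
\]
\item
Let $p$ be monic, and let $\Sigma_\infty^d \leq G$ permute disjoint copies of
$1, X, \ldots, X^{d-1}$.  For a prime $\ell$, the map
$H_*(\Sigma_\infty^d; \F_\ell) \to H_*(G; \F_\ell)$ is an isomorphism if and
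only if $\ell$ does not divide the discriminant of $f$.
\end{enumerate}
\end{thm}

For binary trees, $f = x^2 - x + 1$ has discriminant $-3$.  So $G$ has
abelianization $(\Z/2)^2$, and
\[
H_*(\Sigma_\infty \times \Sigma_\infty; \Z[\tfrac13])
\cong
H_*(G; \Z[\tfrac13]).
\]
The comparison fails at $3$, the one prime that ramifies in the Eisenstein
integers.  In general, a wide class of ring spectra occurs.

\begin{cor} \label{cor:real}
Let $f_1, \ldots, f_n \in \Z[x_1, \ldots, x_n]$, and let $R$ be the
$E_\infty$-ring with generators $x_i$ and relations $f_i \simeq 0$.  Then
$\Omega^\infty_0 R$ has the homology of the group of very explicit bijections
of some admissible system.
\end{cor}

\smallheading{Related work}

Very explicit bijections were introduced by Blass~\cite{Bl} to explain the
isomorphism $X^7 \cong X$.  Gates~\cite{Ga} constructed the generic solution
of $p(X) \cong X$ among ordinary distributive categories.  These papers
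and~\cite{FLC} determine which objects are isomorphic.  The new point in
Theorem~\ref{thm:main}(i) is that the universal property holds among
$\infty$-groupoids.  That is what allows it to survive group completion.

The closest earlier result is due to Szymik and Wahl~\cite{SW}.  They showed
that the Higman--Thompson group belonging to the linear equation
$X \cong nX$ has the homology of the infinite loop space of the mod $n-1$
Moore spectrum; in particular $V$ is acyclic.  We follow their plan of
combining a $K$-theory calculation with homological stability.  Their theorem
was extended to topological full groups by Li~\cite{Li}, and to scissors
automorphism groups by Kupers, Lemann, Malkiewich, Miller and
Sroka~\cite{KLMMS}.  Those papers attach a spectrum to a given groupoid or
assembler, and the spectrum must then be identified.  Here it is identified
from the outset, as a ring with a presentation.  To our knowledge, the
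homology of the groups in Theorem~\ref{thm:calc} has not been computed
before.

Our contraction of a space of subdivisions descends from the complexes of
Brown~\cite{Br} and Stein~\cite{St}.  Comparing a group with the stabilizers
of configurations of points is a method from the theory of diffeomorphism
groups; see Segal~\cite{Se}.  That roots of unity can be adjoined to ring
spectra only in good cases was observed by Schw\"anzl, Vogt and
Waldhausen~\cite{SVW}, and Theorem~\ref{thm:calc}(iii) is a group-theoretic
form of this phenomenon.

We prove no finiteness properties.  Some hypothesis would be needed, since
Theorem~\ref{thm:calc}(ii) shows that $G$ is not finitely generated when
$p = 2 + x + 2x^2$.  Nor do we settle any of the questions about $F$ itself,
such as exactness, that remain open after the proof of its
nonamenability~\cite{OAI}.

The terms used above are explained in~\S\ref{sec:term}.
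Theorem~\ref{thm:main} is proved in~\S\ref{sec:proof}, and the other two
results in~\S\ref{sec:calc}.  The facts that we quote from homotopy theory
are collected in the Appendix.

\section{Terminology}
\label{sec:term}

\smallheading{Trees}

Fix a finite nonempty set $S$ of \demph{sorts}, and for each $s \in S$ a
polynomial $p_s \in \N[x_t : t \in S]$.  Write $p_s$ as a sum of ordered
products of variables.  The summands are the \demph{constructors} of sort
$s$, and the factors of a summand are its \demph{inputs}.  A \demph{tree} of
sort $s$ is a constructor of sort $s$ with a tree of the appropriate sort
attached to each input.  Let $T_s$ be the set of finite trees of sort $s$.
Attaching trees to a constructor is a bijection
$\alpha_s \colon p_s(T) \to T_s$.  The \demph{depth} of a node is its
distance from the root.

The system $p = (p_s)$ is \demph{admissible} if
\begin{itemize}
\item every $T_s$ is nonempty,
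\item for all sorts $s$ and $t$, some tree in $T_s$ has a subtree of sort
$t$, and
\item some constructor has at least two inputs.
\end{itemize}
We assume this from now on.

\smallheading{Polynomials and patterns}

A \demph{polynomial} $Q$ is a finite family $(Q_i)$ of finite sets of
variables, each variable having a sort.  It is \demph{non-constant} if it has
at least one variable.  For a set $H$ of variables, let $T^H$ be the product
of the corresponding sets $T_s$, and put $Q(T) = \coprod_i T^{Q_i}$.
Polynomials are added and multiplied in the evident way.  We write $X_s$ for
the polynomial consisting of one variable of sort $s$.

An element of $Q(T)$ is thus an index $i$ together with a tree for each
variable in $Q_i$.  A \demph{pattern} in $Q$ is the same, except that the
trees may have \demph{holes}: places where a subtree is yet to be attached.
If $H$ is its set of holes, a pattern defines an injection
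$\pi \colon T^H \to Q(T)$.  An \demph{instance} of $\pi$ is a pattern
obtained by attaching trees, possibly with holes, to the holes of $\pi$.  Let
$Q[n]$ be the finite set of patterns whose constructors all have depth less
than $n$ and whose holes all have depth $n$.  Their images partition $Q(T)$.

Admissibility gives, for each $s$, a pattern $\beta$ in $X_s$ with exactly
two holes, both of sort $s$.  Since $\beta(t,t)$ is larger than $t$, each
$T_s$ is infinite.

\begin{lemma} \label{lem:pat}
\begin{enumerate}
\item
A pattern is determined by the injection that it defines.
\item
If the constructors of $\pi$ have depth less than $n$ and the holes of $\pi'$
have depth at least $n$, then either $\pi'$ is an instance of $\pi$ or their
images are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that two patterns define the same injection but put a hole $h$ at
different places $\nu$ and $\nu'$.  The subtrees at $\nu$ and $\nu'$ then
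agree for every filling.  They are finite, so neither place lies below the
other.  By the first pattern, the subtree at $\nu'$ does not depend on what
fills $h$; by the second, it does.  So the holes are at the same places, and
any one filling shows that the constructors agree too.

(ii) In a common element of the images, every node of depth less than $n$ is
a constructor of $\pi'$.  These nodes include all the constructors of $\pi$.
\end{proof}

By~(ii), the complement of a finite union of images of patterns is a finite
disjoint union of images of patterns: use $Q[n]$ for large $n$.  We regard
such a disjoint union as a polynomial, with one monomial for each pattern.

\smallheading{Very explicit bijections}

A function $g \colon Q(T) \to Q'(T)$ is \demph{very explicit} if, for some
$n$, the composite $g \circ \pi$ is a pattern for every $\pi \in Q[n]$.  Then
$g \circ \pi$ is a pattern whenever the holes of $\pi$ have depth at least
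$n$.  Equivalently, $g$ is given by finitely many clauses
`pattern $\mapsto$ pattern' in which each variable occurs once on each side.
(Blass also lets variables be repeated or discarded; we do not.)

By Lemma~\ref{lem:pat}(ii), composites of very explicit functions are very
explicit, as is the inverse of a very explicit bijection.  So polynomials and
very explicit functions form a category.  It has finite coproducts, and the
product of polynomials is a symmetric monoidal structure that distributes
over them.  Let $\E$ be its groupoid of isomorphisms, and write $\Aut$ for
$\Aut_\E$.

\begin{lemma} \label{lem:sum}
In $\E$, every polynomial is a summand of every non-constant polynomial.
\end{lemma}

\begin{proof}
Write $Q \leq Q'$ if there is a very explicit injection $Q(T) \to Q'(T)$.
Taking the complement of its image shows that $Q$ is then a summand of $Q'$.
The relation is transitive and compatible with sums and products.  We have
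$1 + 1 \leq X_s$ and $X_t \leq X_s$, and $\beta$ gives $X_s^2 \leq X_s$.
Hence $X_s + X_s \leq X_s$, and $Q \leq X_s$ for all $Q$.  Finally,
$X_s \leq Q'$ for every non-constant $Q'$.
\end{proof}

\smallheading{Freely generated}

An \demph{$E_\infty$-rig} is a space with an addition and a multiplication
that satisfy the axioms for a commutative ring without negatives, up to
coherent homotopy.  We identify groupoids with their classifying spaces; then
$\E$ is an $E_\infty$-rig.

A \demph{solution} in an $E_\infty$-rig consists of points $x_s$ together
with paths from $p_s(x)$ to $x_s$.  The $E_\infty$-rig $\A$ is
\demph{freely generated by a solution} if, for each $E_\infty$-rig $M$, the
space of maps $\A \to M$ is the space of solutions in $M$.  The
$E_\infty$-ring $R$ is defined by the same property, with solutions taken in
$\Omega^\infty M$.  It is the group completion of $\A$, since group
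completion is a left adjoint.

The bijections $\alpha_s$ form a solution in $\E$, so they determine a map
$\Phi \colon \A \to \E$.  Theorem~\ref{thm:main}(i) asserts that $\Phi$ is an
equivalence.  Granted this, the \demph{canonical map} in part~(ii) is the
composite $B\Aut(Q) \subseteq \E \simeq \A \to \Omega^\infty R$, translated
into the base component $\Omega^\infty_0 R$.

\section{Proof of the Theorem}
\label{sec:proof}

Part~(i) takes three steps: we resolve $\A$ by free rigs, describe the fibres
of $\Phi$ as simplicial sets, and contract them.  Part~(ii) takes two more.

\smallheading{First step: a resolution}

Write $\N[Y]$ for the free $E_\infty$-rig on a space $Y$.  When $Y$ is a set,
it is the groupoid of polynomials whose variables are labelled by elements of
$Y$, with label-preserving renamings as isomorphisms.

Call the elements of $\Delta^1_k$, the monotone maps $[k] \to [1]$,
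\demph{colours}.  They are linearly ordered pointwise, with the constant maps
$0$ and $1$ as least and greatest elements.  Every simplicial operator
preserves $0$, $1$ and binary maxima.  Define a simplicial $E_\infty$-rig
$Z_\bullet$ as the levelwise pushout of
\[
\N[S] \longleftarrow \N[S \times \partial\Delta^1]
\longrightarrow \N[S \times \Delta^1_\bullet],
\]
where the left-hand map sends $(s,0)$ to $x_s$ and $(s,1)$ to $p_s(x)$.
Geometric realization commutes with pushouts and with $\N[-]$.  So
$|Z_\bullet|$ is obtained from $\N[S]$ by adjoining paths between $x_s$ and
$p_s(x)$.  That is, $|Z_\bullet| \simeq \A$.

In degree $k$, the right-hand map just adjoins free generators.  Hence $Z_k$
is free on $S \times (\Delta^1_k \setminus \{1\})$.  It is the groupoid of
polynomials in which each variable has a colour other than $1$.  A simplicial
operator $\theta$ changes each colour $c$ to $\theta c$.  When
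$\theta c = 1$, it then replaces the variable, of sort $s$ say, by $p_s$ in
new variables of colour $0$.

\smallheading{Second step: the fibres}

The map $\Phi$ amounts to a compatible family of maps $Z_k \to \E$.  Maps out
of a free rig, and homotopies between them, are determined on generators.  So
we may take $Z_k \to \E$ to be the functor that forgets colours.
Compatibility with $\theta$ is then given by $\alpha_s$ on the variables with
$\theta c = 1$, and by the identity on the others.

These functors are faithful, since each $T_s$ has more than one element.
Their homotopy fibres over a polynomial $Q$ are therefore sets, and they form
a simplicial set $Z(Q)$.  Realizations of rigs are computed in spaces, where
colimits commute with pullback.  Hence $|Z(Q)|$ is the homotopy fibre of
$\Phi$ over $Q$.

We describe $Z(Q)$ explicitly.  A \demph{chart} is a very explicit injection
$e \colon T^H \to Q(T)$, taken up to renaming of the variables $H$.  An
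\demph{atlas} is a finite set of charts whose images partition $Q(T)$.  To
\demph{split} a variable $h$ of $e$ is to replace $e$ by one chart for each
constructor of the sort of $h$, obtained by substituting that constructor for
$h$.  Each new chart has copies of the other variables of $e$, together with
new variables for the inputs of the constructor.  Splittings of different
variables commute.

A $k$-simplex of $Z(Q)$ is an atlas in which every variable of every chart
has a colour in $\Delta^1_k \setminus \{1\}$.  An operator $\theta$ applies
$\theta$ to all the colours, and then splits every variable whose colour has
become $1$.  New variables get colour $0$, and copies keep their colours.

\smallheading{Third step: contracting the fibres}

Let $D$ be an atlas.  A chart is \demph{under} $D$ if it has the form
$e \circ \pi$, where $e \in D$ and $\pi$ is a pattern in the domain of $e$.
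By Lemma~\ref{lem:pat}(i), $e$ and $\pi$ are unique.  So the variables of
such a chart have a well-defined \demph{$D$-depth}, namely their depth in
$\pi$.  Splitting a chart under $D$ gives charts under $D$.  The new
variables are one level deeper than the split variable, and copies keep their
depths.  Let $Z^D \subseteq Z(Q)$ be the simplicial subset of coloured
atlases whose charts are all under $D$.

\begin{lemma} \label{lem:contr}
For any atlases $D_1, \ldots, D_m$, where $m \geq 1$, the simplicial set
$Y = Z^{D_1} \cap \cdots \cap Z^{D_m}$ is weakly contractible.
\end{lemma}

\begin{proof}
Put $D = D_1$, and let $D[N]$ be the atlas obtained from $D$ by splitting all
variables $N$ times.  The change of atlas from $D$ to $D_i$ is very explicit,
so for large $N$ the charts of $D[N]$ are under every $D_i$.  Thus $Y$ is
nonempty.

Let $Y_n \subseteq Y$ consist of the simplices in which every variable has
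$D$-depth at least $n$, so that $Y_0 = Y$.  Define
\[
h_n \colon Y_n \times \Delta^1 \longrightarrow Y_n
\]
as follows.  Given a $k$-simplex $z$ and $u \in \Delta^1_k$, change the
colour $c$ of each variable of depth exactly $n$ to $\max(c,u)$, and split
the variable if this is $1$.

This is a simplicial map.  Indeed, compare $\theta h_n(z,u)$ with
$h_n(\theta z, \theta u)$.  In both, a variable of depth $n$ and colour $c$
receives the colour $\max(\theta c, \theta u)$, and is split exactly when
that colour is $1$.  The new variables have depth $n+1$ and colour $0$, so
neither operation changes them further.  In both, the variables of greater
depth are affected by $\theta$ alone.

Now $h_n(-,0)$ is the identity and $h_n(-,1)$ takes values in $Y_{n+1}$.  So
the identity of $Y$ is homotopic to
$r_N = h_{N-1}(-,1) \circ \cdots \circ h_0(-,1)$, for every $N$.

Let $K \subseteq Y$ be a finite subcomplex.  Choose $N$ greater than the
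depths of all constructors and holes in the patterns occurring in $K$.  If
$z \in K$, then in $r_N(z)$ all constructors have depth less than $N$, and
all variables have depth $N$ and colour $0$.  The charts of $r_N(z)$
therefore belong to $D[N]$.  Since they form an atlas, they are all of
$D[N]$.  So $r_N$ is constant on $K$, and the inclusion of $K$ is
null-homotopic.
\end{proof}

Every simplex of $Z(Q)$ lies in $Z^D$, where $D$ is its own atlas.  By
Lemma~\ref{lem:contr} and induction on $r$, a union of $r \geq 1$ finite
intersections of the $Z^D$ is weakly contractible.  Indeed, the last one
meets the union of the others in a union of $r-1$ such intersections.  So
$Z(Q)$ is a directed union of weakly contractible simplicial sets.  All the
fibres of $\Phi$ are thus contractible, which proves
Theorem~\ref{thm:main}(i).

\smallheading{Fourth step: stable homology}

We now know that $R$ is the group completion of $\E$.  Let
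\[
\gamma_Q \colon H_*(\Aut(Q)) \longrightarrow H_*(\Omega^\infty_0 R)
\]
be induced by the canonical map.  These homomorphisms are compatible with the
inclusions $\Aut(Q) \leq \Aut(Q + Q')$.

\begin{lemma} \label{lem:stable}
Let $Q_{n+1} = Q_n + E_n$ for $n \geq 0$, with each $E_n$ non-constant.  Then
the maps $\gamma_{Q_n}$ induce an isomorphism
$H_*\bigl(\bigcup_n \Aut(Q_n)\bigr) \cong H_*(\Omega^\infty_0 R)$.
\end{lemma}

\begin{proof}
By the group completion theorem, every class in $H_*(\Omega^\infty_0 R)$ lies
in the image of some $\gamma_Q$.  By Lemma~\ref{lem:sum}, $Q$ is a summand of
$Q_1$, which gives surjectivity.  By the same theorem, a class killed by
$\gamma_{Q_n}$ vanishes in $\Aut(Q_n + Q')$ for some $Q'$.  Since $Q'$ is a
summand of $E_n$, it vanishes in $\Aut(Q_{n+1})$.
\end{proof}

\smallheading{Final step: stability}

Let $Q$ be non-constant and put $\Gamma = \Aut(Q)$.  We make $\Gamma$ act on
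certain infinite trees, so that the stabilizers are unions of the kind just
considered.

Fix a sort $s$, the two-hole pattern $\beta$ in $X_s$, and distinct trees
$t_0, t_1, \ldots \in T_s$.  Define infinite trees by
$\omega_n = \beta(\omega_{n+1}, t_n)$.  Each has a single infinite branch and
has finite subtrees of unbounded size, so none is equal to a proper subtree
of itself.  In particular they are distinct.

A \demph{point} of $Q$ is the result of filling a pattern in $Q$ that has one
hole, of sort $s$, with some $\omega_n$.  There are infinitely many points.
In a point $a$, the tree $\omega_n$ occurs exactly once for each large $n$.
Deleting it leaves a one-hole pattern $\pi_{a,n}$, and
\[
\pi_{a,n+1} = \pi_{a,n} \circ \beta(-, t_n).
\]
The depth of the hole tends to infinity with $n$.  So distinct points give
patterns with disjoint images when $n$ is large.

For $g \in \Gamma$ and large $n$, the composite $g \circ \pi_{a,n}$ is a
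one-hole pattern.  Filling it with $\omega_n$ gives a point $g(a)$,
independent of $n$.  This defines an action of $\Gamma$, with
\begin{equation} \label{eq:action}
g(a) = b
\iff
g \circ \pi_{a,n} = \pi_{b,n} \text{ for all large } n.
\end{equation}
For distinct points $a$ and $b$ and large $n$, exchanging the images of
$\pi_{a,n}$ and $\pi_{b,n}$ is an element of $\Gamma$.  It transposes $a$ and
$b$, and can be made to fix any prescribed finite set of other points.  Hence
$\Gamma$ acts transitively on the set $W_k$ of $(k+1)$-tuples of distinct
points.

Let $\Gamma_k$ be the stabilizer of $(a_0, \ldots, a_k) \in W_k$, and let
$U_n$ be the union of the images of the $\pi_{a_i,n}$.
By~\eqref{eq:action},
\[
\Gamma_k = \bigcup_{n \gg 0} \Aut(Q(T) \setminus U_n).
\]
The difference $U_n \setminus U_{n+1}$ is non-constant, since it contains the
image of $\pi_{a_0,n} \circ \beta(-, t_{n+1})$.  So by
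Lemma~\ref{lem:stable}, the composite
\begin{equation} \label{eq:stab}
H_*(\Gamma_k) \longrightarrow H_*(\Gamma)
\stackrel{\gamma_Q}{\longrightarrow} H_*(\Omega^\infty_0 R)
\end{equation}
is an isomorphism for every $k \geq 0$.

The sets $W_k$ form a semi-simplicial set, with faces given by omitting
entries.  It is weakly contractible, because any finite part of it can be
coned off by prefixing a new point.  There is therefore a spectral sequence
\[
E^1_{k,q} = H_q(\Gamma; \Z[W_k]) \cong H_q(\Gamma_k)
\Longrightarrow H_{k+q}(\Gamma).
\]
The first map in~\eqref{eq:stab} is induced by the augmentation
$\Z[W_k] \to \Z$, so it commutes with the face maps.  Under the
isomorphisms~\eqref{eq:stab}, all the face maps thus become identities.  So
$E^2_{k,q} = 0$ for $k > 0$, and $H_*(\Gamma_0) \to H_*(\Gamma)$ is an
isomorphism.  By~\eqref{eq:stab} with $k = 0$, so is $\gamma_Q$.  This proves
Theorem~\ref{thm:main}(ii).

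\section{Calculations}
\label{sec:calc}

Let $p$, $f$ and $G = \Aut(X)$ be as in Theorem~\ref{thm:calc}.  Write
$k\{x\}$ for the free $E_\infty$-algebra over $k$ on one generator.  In a
ring spectrum, a path from $p(x)$ to $x$ is the same as a null-homotopy of
$f(x)$.  Hence
\[
R \simeq \Sph\{x\} \otimes_{\Sph\{y\}} \Sph,
\]
where $y$ maps to $f(x)$ on the left and to $0$ on the right.

\begin{proof}[Proof of Theorem~\ref{thm:calc}(i)]
Rationally, $\Sph\{x\}$ is the polynomial ring $\Q[x]$.  Since $f \neq 0$, it
follows that $\Q \otimes R \simeq \Q[x]/(f)$ is discrete.  So
$\Omega^\infty_0 R$ is rationally trivial.
\end{proof}

The other two parts use one observation.  Let $k$ be $\Sph$ or $\F_\ell$, and
let $m$ be the least positive degree in which $\pi_* k\{x\}$ is nonzero.
Suppose that $f$ is nonzero in $\pi_0 k[x]$.  Then
\begin{equation} \label{eq:low}
\pi_m(k \otimes R)
\cong
\bigl( \pi_* k\{x\} \otimes_{\pi_* k\{y\}} \pi_* k \bigr)_m .
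\end{equation}
To see this, consider the $\Tor$ spectral sequence for $k \otimes R$.  It
vanishes in internal degrees strictly between $0$ and $m$.  In internal
degree $0$ it has only $\Tor_0$, because $f$ is not a zero-divisor.  So in
total degree $m$ it has only $\Tor_0$, which no differential can hit.

\begin{proof}[Proof of Theorem~\ref{thm:calc}(ii)]
By Theorem~\ref{thm:main}, the abelianization of $G$ is $\pi_1 R$.  For an
element $a$ in $\pi_0$ of an $E_\infty$-ring, let $P(a) \in \pi_1$ be the
loop that interchanges the factors of $a \cdot a$.  Let
$\eta \in \pi_1\Sph$ be the Hopf class, the loop that interchanges the terms
of $1 + 1$.  Since $\Sph\{x\} = \Sigma^\infty_+ \coprod_n B\Sigma_n$, the
group $\pi_1\Sph\{x\}$ is the free $\F_2[x]$-module on $P(x)$ and $\eta$.
By~\eqref{eq:low}, $\pi_1 R$ is its quotient by the multiples of $f$ and the
submodule generated by $P(f)$.

It remains to compute $P(f)$.  We have $P(1) = 0$ and
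\[
P(ab) = a^2 P(b) + b^2 P(a),
\qquad
P(a+b) = P(a) + P(b) + ab\,\eta.
\]
It suffices to check these in the free rig on $a$ and $b$.  There, the
interchange on $(ab)^2$ is the product of those on $a^2$ and $b^2$.  The
interchange on $(a+b)^2$ acts on $a^2$ and on $b^2$, and transposes the two
copies of $ab$.  It follows that for every $g \in \Z[x]$,
\[
P(g(x)) = g'(x)^2 P(x) + \tfrac12\bigl(g(x)^2 - g(x^2)\bigr)\eta,
\]
since the two sides agree on the monomials $x^n$ and obey the same addition
law.  Now take $g = f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calc}(iii)]
By Lemma~\ref{lem:sum}, $X + (1 + X + \cdots + X^{d-1})$ is a summand of $X$.
Iterating gives infinitely many disjoint copies of each of
$1, X, \ldots, X^{d-1}$ in $X$, and so the subgroup $\Sigma_\infty^d \leq G$.

Consider the functor sending finite sets $(I_0, \ldots, I_{d-1})$ and their
bijections to $\sum_i I_i \times X^i$.  Its group completion is the map
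$\iota \colon \Sph^{\oplus d} \to R$ given by $1, x, \ldots, x^{d-1}$.  By
the Barratt--Priddy--Quillen theorem and Theorem~\ref{thm:main}, the
inclusion $\Sigma_\infty^d \leq G$ induces the same map on homology as
$\Omega^\infty_0 \iota$.

Since $f$ is monic, $\iota$ is an isomorphism on $\pi_0$.  So
$\Omega^\infty_0\iota$ is an $\F_\ell$-homology isomorphism if and only if
$\iota$ is.  This in turn holds if and only if $B = \F_\ell \otimes R$ is
discrete.  Note that $\pi_0 B = \F_\ell[x]/(f)$.

Suppose that $f$ is separable modulo $\ell$.  By the presentation of $B$, the
cotangent complex $L_{B/\F_\ell}$ is the cofibre of multiplication by $f'(x)$
on $B$.  This is a unit, so $L_{B/\F_\ell} = 0$.  Also
$L_{\pi_0 B/\F_\ell} = 0$, because $\pi_0 B$ is \'etale over $\F_\ell$.
Hence $L_{\pi_0 B/B} = 0$, and $B \to \pi_0 B$ is an equivalence.

Suppose instead that $f$ is not separable modulo $\ell$.  The least positive
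degree in $\pi_*\F_\ell\{x\}$ is $m = 2\ell - 3$.  In that degree it is the
free $\F_\ell[x]$-module on $q(x)$, where $q$ is the first Dyer--Lashof
operation.  Additivity and the Cartan formula give
$q(f(x)) = f'(x)^\ell q(x)$.  So by~\eqref{eq:low},
\[
\pi_m B \cong \F_\ell[x]/(f, (f')^\ell).
\]
This is nonzero, since $f$ and $f'$ have a common factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Write $f_i = f_i^+ - f_i^-$, where $f_i^+$ and $f_i^-$ have natural
coefficients.  Introduce a new variable $y$, and put
\[
F_i = f_i + (1+y)\Bigl(f_i^- + 1 + \sum_j x_j^2\Bigr),
\qquad
F_0 = 1 + y + \sum_{i=1}^n F_i.
\]
These have natural coefficients and nonzero constant terms.  They are
nonlinear, and each involves all the variables.  So the system
$X_i \cong X_i + F_i$, $Y \cong Y + F_0$ is admissible.

Its ring spectrum has relations $F_0, \ldots, F_n$.  Relations can be imposed
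one at a time, and the effect of each depends only on its class in $\pi_0$ of
the ring constructed so far.  So we may replace $F_0$ by $1 + y$, and then
each $F_i$ by $f_i$.  The relation $1 + y \simeq 0$ eliminates the generator
$y$, leaving $R$.  Now apply Theorem~\ref{thm:main}(ii).
\end{proof}

\appendix

\section{Appendix: Some homotopical structures}

Here are the facts from homotopy theory used above.  None of them is new.

\smallheading{Rigs}

The $\infty$-category of $E_\infty$-monoids in spaces has a tensor product
for which the free functor from spaces is symmetric monoidal.  An
$E_\infty$-rig is a commutative algebra for this product~\cite{GGN}.  So the
free $E_\infty$-rig on $Y$ is the free additive $E_\infty$-monoid on the free
multiplicative $E_\infty$-monoid on $Y$.  The forgetful functor to spaces
preserves geometric realizations, by two applications
of~\cite[3.2.3.2]{HA}.

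Suppose that a symmetric monoidal category has finite coproducts, and that
the tensor product distributes over them.  Then its groupoid of isomorphisms
is an $E_\infty$-rig, functorially in the category~\cite[\S 8]{GGN}.

\smallheading{Group completion}

Group completion of the additive structure is left adjoint to the functor
$\Omega^\infty$ from connective $E_\infty$-rings to
$E_\infty$-rigs~\cite{GGN}.  The group completion theorem~\cite{MS} says that
if an $E_\infty$-monoid $M$ has group completion $K$, then
$H_*(\Omega^\infty K) \cong H_*(M)[\pi_0 M^{-1}]$.  The
Barratt--Priddy--Quillen theorem says that the groupoid of finite sets has
group completion $\Sph$; consequently $B\Sigma_\infty \to
\Omega^\infty_0\Sph$ is a homology isomorphism.

A map of connected spectra is an $\F_\ell$-homology isomorphism if and only
if the induced map of infinite loop spaces is.  Both conditions say that the
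map is an equivalence after $\ell$-completion~\cite{BK}.

\smallheading{Ring spectra}

A pushout $B \otimes_A C$ of $E_\infty$-rings has a convergent spectral
sequence
$\Tor^{\pi_*A}(\pi_*B, \pi_*C) \Rightarrow \pi_*(B \otimes_A C)$
\cite[7.2.1.19]{HA}.

The cotangent complex satisfies base change and transitivity, and that of a
free algebra is the free module on the generators~\cite[7.3, 7.4]{HA}.  It
vanishes for \'etale maps~\cite[7.5.4.5]{HA}.  A map of connective
$E_\infty$-rings is an equivalence if it is an isomorphism on $\pi_0$ and its
cotangent complex vanishes~\cite[7.4.3.4]{HA}.

Finally, $\pi_*\F_\ell\{x\} = \bigoplus_n H_*(\Sigma_n; \F_\ell)$ is the free
graded-commutative algebra on $x$ and certain iterated Dyer--Lashof
operations applied to $x$~\cite{CLM}.  The lowest of these is $q(x)$, of
degree $2\ell - 3$.  Here $q$ is $Q^1$ when $\ell = 2$, and the Bockstein of
$Q^1$ when $\ell$ is odd.  On classes of degree $0$ in any
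$E_\infty$-algebra over $\F_\ell$, the operation $q$ is additive and
satisfies $q(1) = 0$ and $q(ab) = a^\ell q(b) + b^\ell q(a)$
\cite[III.1]{BMMS}.

\end{document}
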